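# A short proof that ordered Fraïssé structures with stationary weak independence have Katětov functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwiatkowska, Sullivan and Winkel proved that a linearly ordered Fraïssé structure with strong amalgamation and a local stationary weak independence relation has a Katětov functor, and hence has group-extensible ω-age. We give a short, self-contained proof based on one induction. It uses neither strong amalgamation nor transitivity or base monotonicity of independence. The axioms it does use are also necessary for a Katětov functor to exist.

## 1. Introduction

A *Fraïssé structure* is a countably infinite ultrahomogeneous structure $M$. Function symbols are allowed, and finitely generated substructures may be infinite.

An embedding $f:A\to M$ is *group-extensive* if there is a group embedding $\theta:\operatorname{Aut}(fA)\to\operatorname{Aut}(M)$ such that $\theta(g)$ extends $g$ for every $g$. We say that $M$ has *group-extensible ω-age* if every structure embeddable in $M$ has such an embedding.

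Let $\mathcal A_\omega$ be the category of non-empty structures embeddable in $M$, with embeddings as morphisms. Let $\mathcal A$ be its full subcategory of finitely generated structures. A *Katětov functor* is a functor $K:\mathcal A\to\mathcal A_\omega$ together with embeddings $\eta_A:A\to K(A)$ such that:

- $K(f)\eta_A=\eta_Bf$ for every $f:A\to B$;
- if $\zeta:A\to B$ is an embedding and $B$ is generated by $\zeta A$ and one further point, then some embedding $h:B\to K(A)$ satisfies $h\zeta=\eta_A$.

### Previous results

Kubiś and Mašulović [KM] introduced Katětov functors and showed that they give group-extensive embeddings. Müller [Mü] obtained group-extensive embeddings from a local stationary independence relation (SIR), a notion of Tent and Ziegler [TZ]. Dropping symmetry gives Li's stationary weak independence relations (SWIRs) [L]. Kwiatkowska, Sullivan and Winkel showed that a SWIR alone is not enough, and proved the following.

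**Theorem** ([KSW, Theorem 4.4]). *A linearly ordered Fraïssé structure with strong amalgamation and a local SWIR has a Katětov functor, and hence has group-extensible ω-age.*

Theirs is the only proof I know. It converts the SWIR into an amalgamation operator $\otimes$, proves that $\otimes$ is monotone and associative, and constructs amalgams along linear orders. It then orders labelled one-point extensions by comparing their supports, term equalities and relations. To define $K$ on embeddings it uses the base-change identity
$$(E_0\otimes_AB)\otimes_B\cdots\otimes_B(E_{n-1}\otimes_AB)\cong(E_0\otimes_A\cdots\otimes_AE_{n-1})\otimes_AB.$$
Functoriality is a further diagram chase, and group-extensibility is quoted from [KM].

### What is new

Our proof never changes the base of independence. Each new point is labelled by an orbit and a finite tuple, and is made independent of all earlier points *over that tuple*. An embedding then only relabels points. The operator $\otimes$, its associativity, the base-change identity and the comparison of structures are all unnecessary.

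This gives Theorem 1, which contains the theorem above and has strictly weaker hypotheses. Sections 2 and 3 are its complete proof, including group-extensibility. The only outside tool is back-and-forth.

Section 4 is not needed for that proof. It characterises the ordered Fraïssé structures with a Katětov functor and gives an application to Ramsey classes. It also derives Müller's theorem and the tournament theorem of [KSW] from the same lemma.

Several ideas are borrowed. Labelling extensions and comparing the labels appears in [KM, Example 2.10], [G] and [KSW]. Lemma 2 is an elementary form of the Morley product of invariant types. Obtaining embeddings from order-preserving maps of an index set goes back to Ehrenfeucht and Mostowski [EM]. Step 4 is the usual Katětov tower, as in [KM].

## 2. The statement

Let $G=\operatorname{Aut}(M)$. Tuples are finite and non-empty, juxtaposition denotes concatenation, and maps act on tuples coordinatewise. Write $a\equiv a'$ if $a$ and $a'$ lie in the same $G$-orbit, and $b\equiv_a b'$ if $ab\equiv ab'$. By ultrahomogeneity, $a\equiv a'$ holds exactly when $a\mapsto a'$ extends to an isomorphism $\langle a\rangle\to\langle a'\rangle$ of the generated substructures.

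An **extension rule** on $M$ is a relation $b\downarrow_a c$, between a point $b$ and tuples $a,c$, with the following properties.

- **(I)** If $b\downarrow_a c$ and $g\in G$, then $gb\downarrow_{ga}gc$.
- **(E)** For all $a,b,c$ there is $b'\equiv_a b$ with $b'\downarrow_a c$.
- **(S)** If $b\equiv_a b'$, $b\downarrow_a c$ and $b'\downarrow_a c$, then $b\equiv_{ac}b'$.
- **(M)** If $b\downarrow_a c$ and every entry of $c'$ occurs in $c$, then $b\downarrow_a c'$.

A local SWIR gives an extension rule: let $b\downarrow_a c$ mean that $\langle b\rangle$ is independent from $\langle c\rangle$ over $\langle a\rangle$. The four properties are then direct instances of the invariance, existence, stationarity and monotonicity axioms in its definition [KSW, §2.1].

**Theorem 1.** *Let $M$ be a Fraïssé structure with a $G$-invariant linear order and an extension rule. Then $M$ has a Katětov functor and group-extensible ω-age. The maps $\theta$ can be taken to be embeddings of topological groups, for the topologies of pointwise convergence.*

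## 3. The proof

Choose for each object of $\mathcal A_\omega$ an isomorphism onto a substructure of $M$. It then suffices to work with non-empty substructures of $M$ and all embeddings between them. Such an embedding agrees on each finite set with an element of $G$, so it preserves the order.

### Step 1. Labels

Since $M$ is countable, we can list the $G$-orbits of tuples as $O_0,O_1,\dots$. A *label* is a pair $(n,a)$, where $a$ is a tuple and $ab\in O_n$ for some point $b$.

Let $\Omega$ be the disjoint union of $M$ and the set of labels. Order this countable set by putting the points of $M$ first, in their given order. The labels follow, ordered by $n$ and then lexicographically by $a$. (The index $n$ determines the length of $a$.)

For a substructure $A$, let $\Omega_A$ consist of the points of $A$ and the labels $(n,a)$ with $a$ in $A$. An embedding $f:A\to B$ extends to a map
$$f_*:\Omega_A\to\Omega_B,\qquad f_*(n,a)=(n,fa).$$
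Here $(n,fa)$ is a label because $fa\equiv a$. The map $f_*$ is strictly increasing, and $f\mapsto f_*$ preserves identities and composition.

### Step 2. Realising the labels in $M$

Call a non-empty set $X\subseteq\Omega$ *closed* if it contains the entries of $a$ whenever it contains $(n,a)$. A map $\varphi:X\to M$ on a closed set is *good* if:

- **(G1)** $\varphi(a)\equiv a$ for every tuple $a$ from $X\cap M$;
- **(G2)** for every label $i=(n,a)\in X$ and every tuple $c$ of elements of $X$ below $i$,
$$\varphi(a)\varphi(i)\in O_n\qquad\text{and}\qquad \varphi(i)\downarrow_{\varphi(a)}\varphi(c).$$

Good maps need not be injective. The restriction of a good map to a closed set is good. By (I), if $\varphi$ is good then so is $g\varphi$ for every $g\in G$.

**Lemma 2.**

(a) *If $\varphi,\psi:X\to M$ are good, then $\varphi(x)\equiv\psi(x)$ for every tuple $x$ from $X$.*

(b) *There is a good map $\Omega\to M$.*

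*Proof.* We show that every finite closed set $F$ has a good map, unique up to composition with an element of $G$. We use induction on the number of labels in $F$. If there are none, the inclusion is good and (G1) gives uniqueness.

Otherwise the largest element of $F$ is a label $i=(n,a)$. Let $c$ enumerate the closed set $F\setminus\{i\}$.

For existence, take a good map $\varphi$ on $F\setminus\{i\}$. Since $\varphi(a)\equiv a$, some point $b$ satisfies $\varphi(a)b\in O_n$. By (E) we can choose it with $b\downarrow_{\varphi(a)}\varphi(c)$. Put $\varphi(i)=b$. The extended map is good by (M).

For uniqueness, let $\varphi,\psi$ be good on $F$. By induction we may assume $\varphi(c)=\psi(c)$. By (G2), we have $\varphi(i)\equiv_{\varphi(a)}\psi(i)$, and both points are independent from $\varphi(c)$ over $\varphi(a)$. So (S) gives $\varphi(ci)\equiv\psi(ci)$. This completes the induction.

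Part (a) follows because each tuple from $X$ lies in a finite closed subset of $X$.

For (b), write $\Omega$ as the union of finite closed sets $F_0\subseteq F_1\subseteq\cdots$, and choose a good map $\varphi_k$ on each $F_k$. By uniqueness on $F_k$, we can successively compose each $\varphi_{k+1}$ with an automorphism so that it extends $\varphi_k$. The union of these maps is good. ∎

### Step 3. The functor

Fix a good map $\varphi:\Omega\to M$. For every non-empty substructure $A$, finitely generated or not, put
$$K(A)=\langle\varphi(\Omega_A)\rangle\subseteq M,\qquad \eta_A=\varphi|_A.$$
By (G1), $\eta_A$ is an embedding.

Let $f:A\to B$ be an embedding. Then $\varphi f_*$ is good on $\Omega_A$. Indeed, (G1) holds because $\varphi(fa)\equiv fa\equiv a$. Since $f_*$ is strictly increasing, (G2) for $\varphi f_*$ at $(n,a)$ is an instance of (G2) for $\varphi$ at $(n,fa)$.

By Lemma 2(a), $\varphi(x)\equiv\varphi(f_*x)$ for every tuple $x$ from $\Omega_A$. Hence the assignment
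$$\varphi(x)\longmapsto\varphi(f_*x)\qquad(x\in\Omega_A)$$
is well defined and preserves all quantifier-free formulas. It therefore extends uniquely to an embedding $K(f):K(A)\to K(B)$. The identities
$$K(\mathrm{id})=\mathrm{id},\qquad K(f'f)=K(f')K(f),\qquad K(f)\eta_A=\eta_Bf$$
hold on generators, so they hold everywhere.

We also have the following extension property.

> $(\ast)$ Let $a$ be a tuple in $A$, let $a'\equiv a$, and let $b\in M$. Then $\eta_A(a)e\equiv a'b$ for some $e\in K(A)$.

To see this, let $O_n$ be the orbit of $a'b$. Then $(n,a)$ is a label, and $e=\varphi(n,a)$ works by (G2).

Now suppose $\zeta:A\to B$ is a one-point extension, with $A=\langle a\rangle$ and $B=\langle\zeta(a)b\rangle$. Applying $(\ast)$ with $a'=\zeta(a)$ gives an embedding $h:B\to K(A)$ with $h\zeta=\eta_A$. So the restriction of $K$ to finitely generated structures is a Katětov functor.

### Step 4. Group-extensive embeddings

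The empty structure is a trivial case. For non-empty $A$, let $L$ be the direct limit of
$$A\xrightarrow{\eta}K(A)\xrightarrow{\eta}K^2(A)\xrightarrow{\eta}\cdots,$$
viewed as the union of a chain.

Consider the isomorphisms from non-empty finitely generated substructures of $L$ onto substructures of $M$. Each $K^k(A)$ embeds in $M$, so such isomorphisms exist. By ultrahomogeneity of $M$, each extends to include any given point of $L$ in its domain. By $(\ast)$, each extends to include any given point of $M$ in its range. Both structures are countable, so back-and-forth gives $L\cong M$.

For $g\in\operatorname{Aut}(A)$, the identities of Step 3 show that $g\subseteq K(g)\subseteq K^2(g)\subseteq\cdots$, and that
$$\theta(g)=\bigcup_k K^k(g)$$
defines a homomorphism $\operatorname{Aut}(A)\to\operatorname{Aut}(L)$. Restriction to $A$ inverts $\theta$ on its image. Thus $A\hookrightarrow L\cong M$ is group-extensive.

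Finally, each element of $K(A)$ is a term in finitely many generators $\varphi(x)$. Its image under $K(g)$ therefore depends on only finitely many values of $g$. By induction the same holds for $K^k(g)$, so $\theta$ is continuous. Restriction is continuous too. This proves Theorem 1. ∎

## 4. Complements

### 4.1. The hypothesis is necessary

Grebík [G, Proposition 1] observed that a Katětov functor yields invariant one-point extensions. That observation, in our terminology, is the converse direction below.

**Corollary 3.** *A linearly ordered Fraïssé structure has a Katětov functor if and only if it has an extension rule.*

*Proof.* Theorem 1 gives one direction. Conversely, let $(K,\eta)$ be a Katětov functor. For each orbit $O$ of tuples of length at least two, choose $a_Ob_O\in O$ with $b_O$ a point. Choose $e_O\in K\langle a_O\rangle$ so that $\eta(a_O)e_O$ has the quantifier-free type of $a_Ob_O$.

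Given $ab\in O$ and a tuple $c$, let $f:\langle a_O\rangle\to\langle ac\rangle$ be the embedding sending $a_O$ to $a$. Declare $b\downarrow_a c$ if $acb$ has the quantifier-free type of
$$\big(\eta(ac),\,K(f)(e_O)\big)\quad\text{in }K\langle ac\rangle.$$

Property (S) is immediate. For (E), use ultrahomogeneity to choose an embedding $h:K\langle ac\rangle\to M$ with $h\eta(ac)=ac$, and put $b'=hK(f)(e_O)$. By naturality, $ab'$ is the image of $\eta(a_O)e_O$ under $hK(f)$. So $ab'\in O$ and $b'\downarrow_a c$.

For any embedding $u:\langle ac\rangle\to D$ in $\mathcal A$, the embedding $K(u)$ sends the displayed tuple to $(\eta(u(ac)),K(uf)(e_O))$. Taking $u$ to be a restriction of an automorphism gives (I). Taking it to be an inclusion gives (M). ∎

An extension rule is strictly weaker than a local SWIR, even for ordered structures with strong amalgamation. A *two-graph* is a 3-uniform hypergraph with an even number of edges on every four vertices. It is determined by the edges through any one vertex, and these can be prescribed arbitrarily. The generic ordered two-graph has no local SWIR [KSW, §5.6].

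It does have an extension rule. If $b$ occurs in $a$, let $b\downarrow_a c$ always hold. Otherwise require that $b$ does not occur in $c$, and that for each entry $x$ of $c$ outside $a$:

- $\{\min a,b,x\}$ is not an edge;
- $b<x$, unless $x<y<b$ for some entry $y$ of $a$.

These conditions specify exactly one extension to $ac$ of each one-point type over $a$, which gives (E) and (S). Properties (I) and (M) are clear.

### 4.2. Ramsey classes

A topological group is *extremely amenable* if each of its continuous actions on a non-empty compact Hausdorff space has a fixed point.

**Corollary 4.** *An ω-categorical Fraïssé structure with extremely amenable automorphism group has a Katětov functor and group-extensible ω-age.*

By [KPT], the hypothesis holds for the infinite limit of any Fraïssé class of ordered structures in a finite relational language that has the Ramsey property. The use of extreme amenability to find invariant types is standard; see [KS, §3].

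*Proof.* The group $G$ fixes a point of the compact space of linear orders on $M$, so there is an invariant order.

Choose orbit representatives $a_Ob_O$ as above. Open subgroups of extremely amenable groups are extremely amenable [BP, Lemma 25]. So the stabiliser of $a_O$ fixes a point $p_O$ in the compact space of complete 1-types over $M$ extending $\operatorname{tp}(b_O/a_O)$.

For $ab\in O$, choose $g\in G$ with $ga_O=a$. The type $gp_O$ does not depend on this choice. Declare $b\downarrow_a c$ if $b$ realises the restriction of $gp_O$ to $ac$. Properties (I) and (M) are immediate. By ω-categoricity, types over finite sets are realised in $M$ and determine orbits, which gives (E) and (S). Now apply Theorem 1. ∎

### 4.3. Symmetric independence and tournament expansions

Lemma 2 holds, with the same proof, for any list of orbits $(O_n)$, with repetitions allowed, and any linear order on $\Omega$ in which points precede labels.

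Suppose now that $M$ is not necessarily ordered, and that $\downarrow$ comes from a local SIR. We then also have symmetry, and base monotonicity: $d\downarrow_a cb$ implies $d\downarrow_c b$ when the entries of $a$ occur in $c$.

**Lemma 5.** *For a local SIR, goodness does not depend on the order of the labels.*

*Proof.* It suffices to transpose two consecutive labels $i<j$ in a finite closed set. Under a good map, let $b,d$ be the images of $i,j$, and let $a,a'$ be the images of their tuples. Let $c$ list the images of all predecessors of $i$. We know that $b\downarrow_a c$ and $d\downarrow_{a'}cb$. By (M), we need only show $b\downarrow_a cd$.

Base monotonicity and symmetry give $b\downarrow_c d$. By (E), choose $b'\equiv_a b$ with $b'\downarrow_a cd$. Then $b'\downarrow_a c$ and $b'\downarrow_c d$. Two applications of (S) give $b'\equiv_c b$ and then $b'\equiv_{cd}b$. So $b\downarrow_a cd$ by (I). ∎

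Order $\Omega$ arbitrarily, with points first. In Step 3, the map $\varphi f_*$ is good for the order pulled back along the injection $f_*$, so it is good by Lemma 5. The rest of Steps 3 and 4 is unchanged. This recovers Müller's theorem in functorial form: *a Fraïssé structure with a local SIR has a Katětov functor and group-extensible ω-age.*

If $M$ is relational with strong amalgamation, its *generic tournament expansion* $T$ is the Fraïssé limit of all expansions of finite substructures of $M$ by a tournament $\to$. As usual, we identify the reduct of $T$ with $M$.

**Corollary 6** ([KSW, Theorem 4.11]). *If $M$ is relational with strong amalgamation and a local SIR, then $T$ has a Katětov functor and group-extensible ω-age.*

*Proof.* List as $P_0,P_1,\dots$ the $\operatorname{Aut}(T)$-orbits of tuples $ab$ in which the point $b$ does not occur in $a$. Let $O_n$ be the $\operatorname{Aut}(M)$-orbit containing $P_n$. Form $\Omega$ from the list $(O_n)$, and take a good map $\varphi:\Omega\to M$.

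We claim that $\varphi$ is injective. If not, (G1) and (G2) give $b\downarrow_a b$ for some $b$ not occurring in $a$. Strong amalgamation gives $b'\equiv_a b$ with $b'\ne b$, and $b'\downarrow_a b'$ by (I). Choose $d\equiv_a b$ with $d\downarrow_a bb'$. Then (M) and (S) give both $d=b$ and $d=b'$, a contradiction.

For non-empty $A\subseteq T$, let $K(A)$ consist of $A$ and the labels $(n,a)$ with $a$ in $A$ and $ab\in P_n$ for some $b$. Pull the relations of $M$ back to $K(A)$ along $\varphi$. Extend the tournament on $A$ as follows.

- Orient the edges between $(n,a)$ and the entries of $a$ as prescribed by $P_n$.
- Put $(n,a)\to x$ for every other $x\in A$.
- Put $(n,a)\to(n',a')$ if $n<n'$, or if $n=n'$ and $a_j\to a'_j$ at the first coordinate where $a$ and $a'$ differ.

The structure $K(A)$ is countable and its finite substructures embed in $T$, so it embeds in $T$. For an embedding $f:A\to B$, let $K(f)$ be the restriction of $f_*$. It preserves the tournament by construction. It is an embedding for the relations of $M$ by Lemmas 5 and 2(a).

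Thus $K$ is a functor and the inclusions $A\subseteq K(A)$ are natural. The label $(n,a)$ realises over $a$ the type given by $P_n$, so $(\ast)$ holds for $T$. Hence $K$ restricts to a Katětov functor, and Step 4 applies. ∎
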